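\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qp}{{q(\cdot)}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

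\title[Matrix $\calA_\pp$ weights and their eigenvalues]
{Matrix $\calA_\pp$ weights and their eigenvalues,\\ with applications to singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reduce the characterization of matrix weights to the scalar case and one logarithmic condition, $\calA_0$, that does not depend on the function space. For log-H\"older exponents, a matrix weight is in $\calA_\pp$ if and only if it is in $\calA_0$ and each of its eigenvalues is a scalar $\calA_\pp$ weight. To our knowledge this is new even when $\pp=2$. We prove the corresponding characterization for singular integrals on every Banach function space. As applications, we obtain matrix weighted bounds and openness theorems without log-H\"older continuity. We also determine the dimensions in which matrix $\calA_p$ can be tested on fixed vectors, settling the cases left open by Lauzon and Treil.
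\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to show that, once a single condition of BMO type is satisfied, a matrix weight is exactly as good as its eigenvalues. On any Banach function space, this reduces the question of which matrix weights are admissible for singular integrals to the same question for scalar weights. We begin with some background.

A matrix weight is a measurable function $W$ on $\R^n$ whose values are real, symmetric, positive definite $d\times d$ matrices. We use weights as multipliers: given a function space $X$, the space $X(W)$ has norm $\|\vf\|_{X(W)}=\||W\vf|\|_X$. The weights for which the Hilbert transform is bounded on $L^p(W)$ were found by Nazarov, Treil and Volberg \cite{NT,TV,Vo}. Christ and Goldberg \cite{CG,Go} showed that the same condition governs the maximal operator
\[ M_W\vf(x)=\sup_{Q\ni x}\fint_Q|W(x)W^{-1}(y)\vf(y)|\,dy. \]
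When $d=1$ this is $M_wf=wM(f/w)$, where $M$ is the Hardy--Littlewood maximal operator. Roudenko \cite{Ro} expressed the condition in terms of the kernel
\[ \Phi_W(x,y)=|W(x)W^{-1}(y)|_{\op}, \]
and Cruz-Uribe and Penrod \cite{CP1} extended her definition to variable exponents: $W\in\calA_\pp$ if
\[ [W]_{\calA_\pp}=\sup_Q|Q|^{-1}\big\|\,\|\Phi_W(x,y)\chi_Q(y)\|_{L^\cpp_y}\chi_Q(x)\big\|_{L^\pp_x}<\infty. \]
For log-H\"older continuous exponents, they proved in \cite{CP2} a reverse H\"older inequality for scalar $\calA_\pp$ weights, and used it to show that matrix $\calA_\pp$ is right and left open. Building on this, Nieraeth and Penrod \cite{NP} proved that $\calA_\pp$ characterizes the boundedness of $M_W$ and of Calder\'on--Zygmund operators for such exponents.

The scalar theory goes much further. It covers exponents with no regularity \cite{Di,GOR} and double phase spaces \cite{ADKO}, and Lerner \cite{Le} recently proved a duality theorem for $M$ on all concave Banach function spaces. To transfer such results one needs to pass from scalar weights to matrix weights. The opposite direction is well understood: the matrix condition is inherited by the weights $|W\ve|$, by the largest and smallest eigenvalues, and by $(\det W)^{1/d}$; see \cite{Bo,CMR,CP2,Go}. In the direction we need, the closest results we know of are for constant exponents. Bloom \cite{Bl} gave a sufficient condition on $L^2(W)$ in terms of the eigenvalues and weighted BMO norms of the eigenvectors. Lauzon and Treil \cite{LT} showed that $W\in\calA_p$ if all of the weights $|W\ve|$ and $|W^{-1}\ve|$ satisfy uniform scalar conditions and $W$ satisfies a weak matrix condition, $A_{0,0}$. We use a condition of a similar kind.

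\begin{definition}
A matrix weight $W$ is in $\calA_0$ if
\[ [W]_{\calA_0}=\sup_Q\exp\bigg(\fint_Q\fint_Q\log\big(\Phi_W(x,y)\Phi_W(y,x)\big)\,dy\,dx\bigg)<\infty. \]
\end{definition}

The integrand is the logarithm of the condition number of $W(x)W^{-1}(y)$, so it is non-negative. The class $\calA_0$ contains every scalar weight, and it is invariant under inversion and under multiplication by scalar weights. We denote the eigenvalues of $W(x)$ by $\lambda_1(x)\geq\dots\geq\lambda_d(x)$. Our first result is the following; the definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:eigen}
Let $\pp\in LH(\R^n)$ with $1<p_-\leq p_+<\infty$. A matrix weight $W$ is in $\calA_\pp$ if and only if $W\in\calA_0$ and each of $\lambda_1,\dots,\lambda_d$ is a scalar $\calA_\pp$ weight.
\end{theorem}

\begin{remark}
The class $\calA_0$ does not involve the exponent. Hence, if $W\in\calA_\pp$ for one exponent as in the theorem, then the others for which this holds are exactly those shared by its eigenvalues. In particular, for these exponents the matrix openness theorems in \cite{CP2} follow from the scalar ones with no loss in the range.

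The condition $\calA_0$ cannot be omitted. Let $d=2$, let the eigenvalues be $(1+|x|)^\epsilon$ and $1$, and let the first eigenvector be $(\cos x_1,\sin x_1)$. For small $\epsilon>0$ both eigenvalues are in $\calA_2$. But $\Phi_W(x,y)\geq(1+|x|)^\epsilon|\sin(x_1-y_1)|$, so $W\notin\calA_0$.
\end{remark}

Behind Theorem~\ref{thm:eigen} is an inequality that involves no function space. Define the composition of scalar maximal operators
\[ \calE_W=M_{\lambda_1}\circ M_{\lambda_2}\circ\dots\circ M_{\lambda_d},\qquad\text{so that}\qquad
\calE_{W^{-1}}=M_{1/\lambda_d}\circ\dots\circ M_{1/\lambda_1}. \]

\begin{theorem}\label{thm:bilinear}
Let $W\in\calA_0$ and let $T$ be a Calder\'on--Zygmund operator. For all measurable $\vf$, all compactly supported $\vh\in L^1(\R^n;\R^d)$ and all $g\geq0$,
\begin{align*}
\int_{\R^n}M_W\vf\;g\,dx&\leq C\int_{\R^n}\calE_W(|\vf|)\,\calE_{W^{-1}}g\,dx,\\
\int_{\R^n}|WT\vh|\,g\,dx&\leq C\int_{\R^n}\calE_W(|W\vh|)\,\calE_{W^{-1}}g\,dx.
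\end{align*}
We may take $C=c[W]_{\calA_0}^c$, where $c$ depends only on $n$, $d$ and, in the second inequality, $T$.
\end{theorem}

It yields our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach function space on $\R^n$ and let $W$ be a matrix weight. The following are equivalent:
\begin{enumerate}
\item[(a)] every Calder\'on--Zygmund operator is bounded on $X(W)$;
\item[(b)] one of the Riesz transforms is bounded on $X(W)$;
\item[(c)] $M_W$ is bounded on $X$ and $M_{W^{-1}}$ is bounded on $X'$;
\item[(d)] $W\in\calA_0$, and $M$ is bounded on $X(\lambda_k)$ and on $X'(\lambda_k^{-1})$ for $k=1,\dots,d$.
\end{enumerate}
\end{theorem}

For $d=1$ this is essentially due to Rutsky \cite{Ru} and Nieraeth \cite{Ni1}. For $d>1$, Nieraeth \cite{Ni2} developed a theory that takes bounds such as (c) as hypotheses and deduces (a). The new point is (d), which turns any scalar criterion for the boundedness of $M$ into a matrix criterion. Combined with Lerner's theorem, it lets us remove log-H\"older continuity from the equivalence of maximal and singular integral bounds in \cite{NP}, and prove openness theorems like those of \cite{CP2} without it.

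\begin{corollary}\label{cor:concave}
Let $X$ be $s$-concave for some $1<s<\infty$; for example, let $X=L^\pp$ for any measurable exponent with $1<p_-\leq p_+<\infty$. Then \textup{(a)--(d)} are equivalent to each of the following:
\begin{enumerate}
\item[(e)] $M_W$ is bounded on $X$;
\item[(f)] $W\in\calA_0$, and $M$ is bounded on $X(\lambda_k)$ for $k=1,\dots,d$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:open}
Let $\pp$ be a measurable exponent with $1<p_-\leq p_+<\infty$, and suppose that $M$ and $M_W$ are bounded on $L^\pp$. Then there is $r>1$ such that for $1\leq s\leq r$, $M_W$ is bounded on $L^{s\pp}$ and on $L^\qp$, where $q'(\cdot)=s\cpp$.
\end{corollary}

\medskip

It is natural to ask whether one can avoid matrix conditions altogether by testing on fixed vectors. It is known \cite{CP2} that $W\in\calA_\pp$ implies
\begin{equation}\label{eq:tests}
\sup_{\ve\neq0}\Big([\,|W\ve|\,]_{\calA_\pp}+[\,|W^{-1}\ve|\,]_{\calA_\cpp}\Big)<\infty.
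\end{equation}
For $\pp=2$, Lauzon and Treil \cite{LT} proved that the converse is true when $d=2$ and false when $d\geq6$. To our knowledge the cases $d=3,4,5$ have remained open. We give the answer for every $d$ and every constant $p\in(1,\infty)$.

\begin{theorem}\label{thm:tests}
Let $\pp\in LH(\R^n)$ with $1<p_-\leq p_+<\infty$. If
\begin{equation}\label{eq:dim}
d\leq\lfloor p(x)\rfloor+\lfloor p'(x)\rfloor+1\qquad\text{for almost every }x,
\end{equation}
then every matrix weight satisfying \eqref{eq:tests} is in $\calA_\pp$. If $\pp=p$ is constant and \eqref{eq:dim} fails, then there is a continuous matrix weight that satisfies \eqref{eq:tests} and is not in $\calA_0$, and so is not in $\calA_p$.
\end{theorem}

Thus \eqref{eq:tests} always suffices when $d\leq4$, and when $\pp=2$ it suffices exactly when $d\leq5$.

\medskip

Here is the plan of the paper. Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:lemmas} contains the central estimate, Lemma~\ref{lem:local}. The idea is that when a matrix changes by a bounded factor, the component of a vector along its top $k$ eigenvectors can grow only through the remaining $d-k$ components. The resulting recursion is triangular, so it ends after $d$ steps. Its use here was suggested by the compositions of sparse operators in the proof of Bloom's commutator theorem in \cite{LOR}. We prove Theorem~\ref{thm:bilinear} in Section~\ref{sec:bilinear} and Theorem~\ref{thm:main} in Section~\ref{sec:BFS}. Theorem~\ref{thm:eigen} and the corollaries are proved in Section~\ref{sec:variable}, and Theorem~\ref{thm:tests} in Section~\ref{sec:tests}.

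Cubes always have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. The standard basis of $\R^d$ is $\ve_1,\dots,\ve_d$. A scalar weight is a measurable function that is positive and finite almost everywhere. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the cubes and functions involved, and $A\approx B$ if $A\lesssim B\lesssim A$. Maximal functions may be infinite, and $0\cdot\infty=0$.

\section{Preliminaries}\label{sec:prelim}

Following \cite{LN}, a Banach function space is a Banach space $X$ of measurable functions on $\R^n$ with three properties. We set $\|f\|_X=\infty$ if $f\notin X$.
\begin{itemize}
\item If $|f|\leq|g|$, then $\|f\|_X\leq\|g\|_X$.
\item $X$ contains a function that is positive almost everywhere.
\item If $0\leq f_j\uparrow f$, then $\|f_j\|_X\uparrow\|f\|_X$ (the Fatou property).
\end{itemize}
The associate space $X'$ has norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\leq1\}$. It is a Banach function space, and $X''=X$ with equal norms. If $w$ is a scalar weight, then $X(w)$ is a Banach function space and $X(w)'=X'(w^{-1})$. Note that $M$ is bounded on $X(w)$ exactly when $M_w$ is bounded on $X$. In general, $M_W$ is bounded on $X$ if $\|M_W\vf\|_X\lesssim\||\vf|\|_X$.

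The space $X$ is $s$-concave if $(\sum\|f_j\|_X^s)^{1/s}\lesssim\|(\sum|f_j|^s)^{1/s}\|_X$ for all finite families. This property passes to $X(w)$. The next theorem is used only for Corollaries~\ref{cor:concave} and~\ref{cor:open}.

\begin{theorem}\cite{Le}\label{thm:Lerner}
If $X$ is $s$-concave for some $1<s<\infty$ and $M$ is bounded on $X$, then $M$ is bounded on $X'$.
\end{theorem}

Let $\pp$ be a measurable function whose essential infimum and supremum satisfy $1<p_-\leq p_+<\infty$, and let $1/\pp+1/\cpp=1$. The space $L^\pp$ has norm
\[ \|f\|_\pp=\inf\Big\{t>0:\int|f(x)/t|^{p(x)}\,dx\leq1\Big\}. \]
It is a $p_+$-concave Banach function space, and its associate space is $L^\cpp$ with an equivalent norm; see \cite{CF,Ni1}. We have $\int|fg|\leq2\|f\|_\pp\|g\|_\cpp$ and $\||f|^s\|_\pp=\|f\|_{s\pp}^s$ for $s\geq1$.

We write $\pp\in LH(\R^n)$ if there are constants $C$ and $p_\infty$ such that for all $x,y$,
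\[ |p(x)-p(y)|\leq\frac{C}{\log(e+1/|x-y|)},\qquad|p(x)-p_\infty|\leq\frac{C}{\log(e+|x|)}. \]
In this case $\cpp\in LH(\R^n)$ and $\|\chi_Q\|_\pp\|\chi_Q\|_\cpp\approx|Q|$. We set
\[ \|f\|_{\pp,Q}=\|f\chi_Q\|_\pp/\|\chi_Q\|_\pp, \]
so that $[w]_{\calA_\pp}\approx\sup_Q\|w\|_{\pp,Q}\|w^{-1}\|_{\cpp,Q}$ for scalar $w$.

\begin{theorem}\cite{CDH,CFN}\label{thm:CFN}
Let $\pp\in LH(\R^n)$ with $1<p_-\leq p_+<\infty$. Then $M$ is bounded on $L^\pp(w)$ if and only if $w\in\calA_\pp$.
\end{theorem}

By John's theorem, for each norm $\nu$ on $\R^d$ there is a positive definite matrix $B$ with $\nu(\ve)\leq|B\ve|\leq\sqrt d\,\nu(\ve)$. We call $B$ a reducing operator for $\nu$.

\begin{prop}\cite[Theorem 4.1, Proposition 4.7]{CP1}\label{prop:CP}
Let $\pp$ be as in Theorem~\ref{thm:CFN}. Each of the following implies that $W\in\calA_\pp$:
\begin{enumerate}
\item the operators $\vf\mapsto\chi_QW\fint_QW^{-1}\vf$ are uniformly bounded on $L^\pp(\R^n;\R^d)$;
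\item $\sup_Q|B_QA_Q|_{\op}<\infty$, where $A_Q$ and $B_Q$ are reducing operators for the norms $\ve\mapsto\||W\ve|\|_{\pp,Q}$ and $\ve\mapsto\||W^{-1}\ve|\|_{\cpp,Q}$.
\end{enumerate}
\end{prop}

A Calder\'on--Zygmund operator is a bounded linear operator on real $L^2(\R^n)$ whose kernel satisfies the standard size condition and a Dini smoothness condition. It acts on vector-valued functions componentwise. It is bounded on $X(W)$ if $\|T\vh\|_{X(W)}\lesssim\|\vh\|_{X(W)}$ for all bounded, compactly supported $\vh\in X(W)$.

A countable family $\calS$ of cubes is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\geq\eta|Q|$.

\begin{theorem}\cite[Theorem 3.4]{NPTV}\label{thm:NPTV}
Let $T$ be a Calder\'on--Zygmund operator. There are $\eta=\eta(n)>0$ and $C=C(n,d,T)$ such that for each compactly supported $\vh\in L^1(\R^n;\R^d)$ there is an $\eta$-sparse family $\calS$ with
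\[ T\vh(x)\in C\sum_{Q\in\calS}\chi_Q(x)\Big\{\fint_Q\phi\,\vh\,dy:\|\phi\|_\infty\leq1\Big\}\qquad\text{for almost every }x. \]
\end{theorem}

We will often use that $|A|_{\op}\leq\sum_i|A\ve_i|$, and that $|AB|_{\op}=|BA|_{\op}$ for symmetric $A$ and $B$. If $A$ and $B$ are positive definite, then $|A\vv|\leq|AB^{-1}|_{\op}|B\vv|$ for all $\vv$. By the min-max principle, their decreasingly ordered eigenvalues therefore satisfy
\begin{equation}\label{eq:minmax}
\lambda_k(A)\leq|AB^{-1}|_{\op}\,\lambda_k(B).
\end{equation}
For cubes $P,Q$ and scalar $f\geq0$, define
\[ S_{P,Q}f(x)=\chi_P(x)\fint_Q\Phi_W(x,y)f(y)\,dy,\qquad S_Q=S_{Q,Q},\qquad\widetilde M_Wf=\sup_QS_Qf. \]
The inequalities above give
\begin{equation}\label{eq:pointwise}
M_W\vf\leq\widetilde M_W|\vf|,\qquad\widetilde M_Wf\leq\sum_{i=1}^dM_W(f\ve_i),\qquad\frac{\lambda_k(x)}{\lambda_k(y)}\leq\Phi_W(x,y).
\end{equation}
Finally, fix $3^n$ dyadic grids such that every cube lies in a cube of comparable size from one of them. This reduces bounds for $M$ and $\widetilde M_W$ to bounds for their dyadic versions.

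\section{Lemmas for $\calA_0$ Weights}\label{sec:lemmas}

We first show that $\calA_0$ is necessary on every Banach function space.

\begin{lemma}\label{lem:necessary}
If $\|S_Qf\|_X\leq N\|f\|_X$ for all cubes $Q$ and all $f\geq0$, then $[W]_{\calA_0}\leq4N^2$.
\end{lemma}

\begin{proof}
Fix $Q$ and a positive $u_0\in X$. The function $u=\sum_{i\geq0}(2N)^{-i}S_Q^iu_0$ is in $X$, so it is positive and finite almost everywhere. It satisfies $S_Qu\leq2Nu$. Hence $h(x,y)=\Phi_W(x,y)u(y)/u(x)$ has average at most $2N$ on $Q\times Q$. Since
\[ \big(\Phi_W(x,y)\Phi_W(y,x)\big)^{1/2}=\big(h(x,y)h(y,x)\big)^{1/2}\leq\tfrac12\big(h(x,y)+h(y,x)\big), \]
the conclusion follows from Jensen's inequality.
\end{proof}

In the rest of this section we assume that $W\in\calA_0$ and $\det W=1$. For positive definite matrices of determinant one, let
\[ \rho(A,B)=\log\big(|AB^{-1}|_{\op}|BA^{-1}|_{\op}\big). \]
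This function is symmetric, it satisfies the triangle inequality, and $\rho(A^{-1},B^{-1})=\rho(A,B)$. Both factors in its definition are at least $1$, so
\begin{equation}\label{eq:rho}
|AB^{-1}|_{\op}\leq e^{\rho(A,B)}.
\end{equation}
Let $b=1+\log[W]_{\calA_0}$. For each cube $Q$, Fubini's theorem gives a value $W_Q$ of $W$ such that
\begin{equation}\label{eq:WQ}
\fint_Q\rho(W(x),W_Q)\,dx\leq b.
\end{equation}
Set $L=\exp((2^{n+1}+1)b)$. We say that $A$ and $B$ are \emph{close} if $|AB^{-1}|_{\op}\leq L$ and $|BA^{-1}|_{\op}\leq L$. By \eqref{eq:minmax}, the corresponding eigenvalues of close matrices differ by a factor of at most $L$.

The next lemma is the usual stopping time argument for BMO.

\begin{lemma}\label{lem:stopping}
For each cube $Q$ there are a family $\calF\ni Q$ of dyadic subcubes of $Q$ and sets $E_P\subset P$, $P\in\calF$, such that:
\begin{enumerate}
\item $|E_P|\geq|P|/2$, and for each $R\in\calF$ the sets $E_P$ with $P\subset R$ partition $R$ up to a null set;
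\item $W(x)$ and $W_P$ are close for almost every $x\in E_P$;
\item if $P'$ is a maximal cube of $\calF$ strictly contained in $P\in\calF$, then $W_{P'}$ and $W_P$ are close.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Q$. Given $P\in\calF$, add to $\calF$ the maximal dyadic cubes $P'\subset P$ with $\fint_{P'}\rho(W,W_P)>2b$, and let $E_P=P\setminus\bigcup P'$. By \eqref{eq:WQ}, $\sum|P'|\leq|P|/2$, which gives (1). By Lebesgue differentiation, $\rho(W,W_P)\leq2b$ almost everywhere on $E_P$. By maximality,
\[ \rho(W_{P'},W_P)\leq\fint_{P'}\rho(W,W_{P'})+\fint_{P'}\rho(W,W_P)\leq b+2^{n+1}b. \]
Now (2) and (3) follow from \eqref{eq:rho}.
\end{proof}

For each positive definite $A$, fix an orthonormal basis of eigenvectors, ordered by decreasing eigenvalue. Let $\Pi_k^A$ be the orthogonal projection onto the span of the first $k$ of them, with $\Pi_0^A=0$. Given $\vv\in\R^d$, define
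\[ \theta_k(A)=|\Pi_k^A\vv|,\qquad\tau_k(A)=|A(I-\Pi_k^A)\vv|. \]
Then $\tau_0(A)=|A\vv|$ and $\tau_d(A)=0$.

\begin{lemma}\label{lem:step}
For $1\leq k\leq d$,
\begin{equation}\label{eq:step1}
\theta_k(A)\leq\frac{|A\vv|}{\lambda_k(A)},\qquad\tau_{k-1}(A)\leq\lambda_k(A)\theta_k(A)+\tau_k(A).
\end{equation}
If $A$ and $B$ are close, then
\begin{equation}\label{eq:step2}
\theta_k(B)\leq\theta_k(A)+L^2\,\frac{\tau_k(A)}{\lambda_k(A)}.
\end{equation}
\end{lemma}

\begin{proof}
Both inequalities in \eqref{eq:step1} follow by expanding $\vv$ in the eigenvectors of $A$. For \eqref{eq:step2}, let $\vu=(I-\Pi_k^A)\vv$. Then $\theta_k(B)\leq|\Pi_k^B\Pi_k^A\vv|+|\Pi_k^B\vu|$, and the first term is at most $\theta_k(A)$. By the first inequality in \eqref{eq:step1}, applied to $B$ and $\vu$,
\[ |\Pi_k^B\vu|\leq\frac{|B\vu|}{\lambda_k(B)}\leq L^2\frac{|A\vu|}{\lambda_k(A)}.\qedhere \]
\end{proof}

It is essential that the coefficient of $\theta_k(A)$ in \eqref{eq:step2} is exactly $1$, because we will iterate this inequality an unbounded number of times.

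\begin{lemma}\label{lem:local}
For every cube $Q$, every $g\geq0$ and almost every $z\in Q$,
\[ \fint_Q|W(x)W_Q^{-1}|_{\op}\,g(x)\,dx\leq C(d)L^{4d}\,e^{\rho(W(z),W_Q)}\,\calE_{W^{-1}}g(z). \]
\end{lemma}

\begin{proof}
Define $g_1=g$ and $g_{k+1}=\lambda_k^{-1}M(\lambda_kg_k)$. Then $g_k\leq g_{k+1}$ almost everywhere, and $g_{d+1}=\calE_{W^{-1}}g$. Let $\calF$ be given by Lemma~\ref{lem:stopping}. Fix $\vv$ with $|W_Q\vv|=1$, and for $0\leq k\leq d$ let
\[ I_k=\sum_{P\in\calF}\tau_k(W_P)\int_{E_P}g_{k+1}\,dx. \]
Then $I_d=0$, and by (1) and (2) of Lemma~\ref{lem:stopping},
\begin{equation}\label{eq:I0}
\int_Q|W\vv|\,g\,dx\leq LI_0.
\end{equation}

We now bound $I_{k-1}$ in terms of $I_k$. On $E_P$ we have $\lambda_k(W_P)\leq L\lambda_k$. Hence, by \eqref{eq:step1} and since $g_k\leq g_{k+1}$,
\begin{equation}\label{eq:Ik}
I_{k-1}\leq L\sum_{P\in\calF}\theta_k(W_P)\int_{E_P}\lambda_kg_k\,dx+I_k.
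\end{equation}
Apply \eqref{eq:step2} along the chain of cubes of $\calF$ from $Q$ down to $P$. Since $\theta_k(W_Q)\leq1/\lambda_k(W_Q)$, this gives
\[ \theta_k(W_P)\leq\frac1{\lambda_k(W_Q)}+L^2\sum_{R\in\calF,\ R\supsetneq P}\frac{\tau_k(W_R)}{\lambda_k(W_R)}. \]
Insert this in \eqref{eq:Ik} and change the order of summation to get
\[ I_{k-1}\leq\frac{L}{\lambda_k(W_Q)}\int_Q\lambda_kg_k\,dx+L^3\sum_{R\in\calF}\frac{\tau_k(W_R)}{\lambda_k(W_R)}\int_R\lambda_kg_k\,dx+I_k. \]
For almost every $y\in E_R$,
\[ \fint_R\lambda_kg_k\,dx\leq M(\lambda_kg_k)(y)=\lambda_k(y)g_{k+1}(y)\leq L\lambda_k(W_R)g_{k+1}(y). \]
Integrating over $E_R$ and using $|R|\leq2|E_R|$, we find that
\[ \frac1{\lambda_k(W_R)}\int_R\lambda_kg_k\,dx\leq2L\int_{E_R}g_{k+1}\,dx. \]
Therefore
\[ I_{k-1}\leq\frac{L}{\lambda_k(W_Q)}\int_Q\lambda_kg_k\,dx+3L^4I_k. \]

We apply this for $k=1,\dots,d$ and use \eqref{eq:I0} and $I_d=0$. Then we take $\vv=W_Q^{-1}\ve_i$ and sum over $i$. The result is
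\[ \fint_Q|WW_Q^{-1}|_{\op}\,g\,dx\leq C(d)L^{4d}\sum_{k=1}^d\frac1{\lambda_k(W_Q)}\fint_Q\lambda_kg_k\,dx. \]
For almost every $z\in Q$, the $k$th term of the sum is at most $\lambda_k(z)g_{k+1}(z)/\lambda_k(W_Q)$. By \eqref{eq:minmax} and \eqref{eq:rho}, this is at most $e^{\rho(W(z),W_Q)}g_{d+1}(z)$.
\end{proof}

\section{Domination by Scalar Maximal Operators}\label{sec:bilinear}

In this section we prove Theorem~\ref{thm:bilinear}. The main step is the corresponding estimate for sparse sums.

\begin{lemma}\label{lem:sparse}
Let $W\in\calA_0$. There is $c=c(n,d,\eta)$ such that for every $\eta$-sparse family $\calS$ and all $f,g\geq0$,
\[ \sum_{Q\in\calS}\int_{\R^n}S_Qf\;g\,dx\leq c[W]_{\calA_0}^c\int_{\R^n}\calE_Wf\,\calE_{W^{-1}}g\,dx. \]
\end{lemma}

\begin{proof}
If $\omega$ is a scalar weight, then
\[ \Phi_{\omega W}(x,y)=\frac{\omega(x)}{\omega(y)}\Phi_W(x,y)\qquad\text{and}\qquad\calE_{\omega W}f=\omega\,\calE_W(f/\omega). \]
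So the inequality for $(\omega W,f,g)$ is the inequality for $(W,f/\omega,\omega g)$, and we may assume that $\det W=1$.

Let $E_Q$ be the disjoint sets associated with $\calS$, and let
\[ G_Q=\{z\in E_Q:\rho(W(z),W_Q)\leq2b/\eta\}. \]
By \eqref{eq:WQ} and Chebyshev's inequality, $|G_Q|\geq\eta|Q|/2$. We have
\[ \Phi_W(x,y)\leq|W(x)W_Q^{-1}|_{\op}\,|W^{-1}(y)W_Q|_{\op}. \]
Apply Lemma~\ref{lem:local} to $W$ and $g$. Apply it also to $W^{-1}$ and $f$, with the matrices $W_Q^{-1}$, which satisfy \eqref{eq:WQ} for $W^{-1}$. For almost every $z\in G_Q$ we get
\[ \int_{\R^n}S_Qf\;g\,dx\leq C(d)L^{8d}e^{4b/\eta}\,|Q|\,\calE_Wf(z)\,\calE_{W^{-1}}g(z). \]
To finish, average over $z\in G_Q$ and sum over the disjoint sets $G_Q$.
\end{proof}

Sparse bounds for the Christ--Goldberg maximal operator are well known. We include a proof of the version we need.

\begin{lemma}\label{lem:maxsparse}
For any matrix weight $W$ and all $f,g\geq0$,
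\[ \int_{\R^n}\widetilde M_Wf\;g\,dx\leq C(n,d)\sup_\calS\sum_{Q\in\calS}\int_{\R^n}S_Qf\;g\,dx, \]
where the supremum is over all $\frac12$-sparse families.
\end{lemma}

\begin{proof}
It suffices to treat a single dyadic grid. By monotone convergence, we may assume that $|W^{-1}|_{\op}f$ is bounded, and we may restrict the maximal operator to cubes of side length at most $2^N$. Put into $\calS$ the cubes of side length $2^N$ on which $f$ is not zero almost everywhere.

Given $Q\in\calS$, let $B$ be a reducing operator for the norm $\nu(\ve)=\fint_Q|W^{-1}\ve|f$, and let $h=|W^{-1}B^{-1}|_{\op}f$. Then $\fint_Qh\leq\sum_i\nu(B^{-1}\ve_i)\leq d$. Add to $\calS$ the maximal dyadic cubes $Q'\subset Q$ with $\fint_{Q'}h>2d$. They cover at most half of $Q$, so iterating this step produces a $\frac12$-sparse family.

Suppose the dyadic cube $P\subset Q$ is not contained in any $Q'$. Then for $x\in P$,
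\[ S_Pf(x)\leq|W(x)B|_{\op}\fint_Ph\leq2d\,|BW(x)|_{\op}\leq2d^{3/2}\sup_{|\ve|=1}\nu(W(x)\ve)\leq2d^{3/2}S_Qf(x). \]
Every $P$ under consideration with $S_Pf\neq0$ is of this form for some $Q\in\calS$. Hence $\sup_PS_Pf\leq2d^{3/2}\sum_{Q\in\calS}S_Qf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
The first inequality follows from \eqref{eq:pointwise} and Lemmas~\ref{lem:maxsparse} and~\ref{lem:sparse}. For the second, Theorem~\ref{thm:NPTV} gives
\[ |W(x)T\vh(x)|\leq C\sum_{Q\in\calS}\chi_Q(x)\fint_Q|W(x)\vh(y)|\,dy\leq C\sum_{Q\in\calS}S_Q(|W\vh|)(x), \]
and we apply Lemma~\ref{lem:sparse}.
\end{proof}

\section{Matrix Weights on Banach Function Spaces}\label{sec:BFS}

To prove Theorem~\ref{thm:main} we must still pass from a Riesz transform to the eigenvalues. We follow the scalar strategy of \cite{Ni1,Ru}, which goes through a square function estimate. We use Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LiTz}: a bounded linear operator $U$ between Banach lattices satisfies
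\[ \Big\|\Big(\sum|Uf_i|^2\Big)^{1/2}\Big\|\leq K_G\|U\|\,\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|. \]
The Fourier expansion in the next proof is a device of Janson \cite{Ja}.

\begin{lemma}\label{lem:Riesz}
If the Riesz transform $R_j$ is bounded on $X(W)$, then for all finite families of cubes $Q$ and functions $f_Q\geq0$,
\begin{equation}\label{eq:ell2}
\Big\|\Big(\sum_Q(S_Qf_Q)^2\Big)^{1/2}\Big\|_X\lesssim\Big\|\Big(\sum_Qf_Q^2\Big)^{1/2}\Big\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^*$ be the translate of $Q$ by $3\ell(Q)$ in the $j$th coordinate direction. Since $\Phi_W(x,y)\leq\Phi_W(x,z)\Phi_W(z,y)$, we have $S_Q\leq S_{Q,Q^*}S_{Q^*,Q}$. So it suffices to prove \eqref{eq:ell2} for the operators $S_{Q^*,Q}$ and $S_{Q,Q^*}$. The proofs are the same, and we treat the first.

By the Fatou property, we may assume that all the $f_Q$ are in $L^\infty(E)$, where $E$ is a bounded set, $\chi_E\in X$, and $W$ and $W^{-1}$ are bounded on $E$. We may also discard any $Q$ on which $f_Q=0$ almost everywhere.

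Let $U=WR_jW^{-1}$. Each of the $d^2$ entries of $U$ extends to a bounded operator from the closure of $L^\infty(E)$ in $X$ into $X$, with norm independent of $E$. By Krivine's theorem, for $\vf_Q\in L^\infty(E;\R^d)$,
\begin{equation}\label{eq:Krivine}
\Big\|\Big(\sum_Q|U\vf_Q|^2\Big)^{1/2}\Big\|_X\lesssim\Big\|\Big(\sum_Q|\vf_Q|^2\Big)^{1/2}\Big\|_X.
\end{equation}

Let $K$ be the kernel of $R_j$. When $Q$ is the unit cube, $1/K(x-y)$ is smooth near the closure of $Q^*\times Q$, so it is given there by an absolutely convergent Fourier series. By translation and dilation, for every cube $Q$,
\[ |Q|^{-1}=K(x-y)\sum_mc_m\phi_{m,Q}(x)\psi_{m,Q}(y),\qquad x\in Q^*,\ y\in Q. \]
Here the summable sequence $c_m$ is independent of $Q$, and $\phi_{m,Q}$, $\psi_{m,Q}$ are real and bounded by $1$. Thus
\[ \chi_{Q^*}W\fint_QW^{-1}\vf_Q=\sum_mc_m\,\chi_{Q^*}\phi_{m,Q}\,U(\psi_{m,Q}\chi_Q\vf_Q). \]
By the triangle inequality, \eqref{eq:Krivine} holds with $U\vf_Q$ replaced by $\chi_{Q^*}W\fint_QW^{-1}\vf_Q$.

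Finally, consider the compact, convex, symmetric set
\[ \mathcal K=\Big\{\fint_QW^{-1}\vf:|\vf|\leq f_Q\Big\}\subset\R^d. \]
Its support function is the norm $\nu(\ve)=\fint_Q|W^{-1}\ve|f_Q$. Choose $\vu_1,\dots,\vu_d\in\mathcal K$ with determinant of maximal absolute value. By Cramer's rule, every point of $\mathcal K$ is of the form $\sum t_i\vu_i$ with $|t_i|\leq1$, so $\nu(\ve)\leq\sum_i|\vu_i\cdot\ve|$. For $x\in Q^*$ it follows that
\[ S_{Q^*,Q}f_Q(x)\leq\sum_{l=1}^d\nu(W(x)\ve_l)\leq\sqrt d\sum_{i=1}^d|W(x)\vu_i|. \]
Each $\vu_i$ equals $\fint_QW^{-1}\vf_{Q,i}$ with $|\vf_{Q,i}|\leq f_Q$. Applying the previous paragraph for each $i$ completes the proof.
\end{proof}

For order continuous spaces, the next lemma is part of \cite[Theorem A]{Ni1}. We give a direct proof that does not need this assumption. Write $\langle f\rangle_Q=\fint_Qf$.

\begin{lemma}\label{lem:scalar}
Let $Y$ be a Banach function space such that for all finite families of cubes $Q$ and functions $f_Q\geq0$,
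\begin{equation}\label{eq:ell2scalar}
\Big\|\Big(\sum_Q\langle f_Q\rangle_Q^2\chi_Q\Big)^{1/2}\Big\|_Y\leq N\Big\|\Big(\sum_Qf_Q^2\Big)^{1/2}\Big\|_Y.
\end{equation}
Then $M$ is bounded on $Y$ and on $Y'$.
\end{lemma}

\begin{proof}
By duality, \eqref{eq:ell2scalar} also holds in $Y'$. Since $Y''=Y$, it suffices to bound $M$ on $Y'$. Applying \eqref{eq:ell2scalar} to a single cube shows that $\chi_Q\in Y\cap Y'$, so functions in $Y$ and $Y'$ are locally integrable.

Let $0\leq f\in Y'$. By the Fatou property, it suffices to bound the maximal function of $f$ over a finite family of dyadic cubes. Let $\calS$ be the family of principal cubes: it contains the maximal cubes, and with each $Q$ it contains the maximal $Q'\subset Q$ in the family such that $\langle f\rangle_{Q'}>2\langle f\rangle_Q$. The sets $E_Q=Q\setminus\bigcup Q'$ are disjoint, $|E_Q|\geq|Q|/2$, and the maximal function is at most $2\sum_{Q\in\calS}\langle f\rangle_Q\chi_{E_Q}$.

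Given $0\leq g\in Y$, let
\[ a_Q=\langle g\chi_{E_Q}\rangle_Q,\qquad F=\sum_{Q\in\calS}a_Q\chi_Q,\qquad G=\sum_{Q\in\calS}a_Q\chi_{E_Q}. \]
Since $\int g\sum_Q\langle f\rangle_Q\chi_{E_Q}=\int fF$, we need only show that $\|F\|_Y\lesssim\|g\|_Y$. We know that $F\in Y$, and \eqref{eq:ell2scalar} with $f_Q=g\chi_{E_Q}$ gives $\|G\|_Y\leq N\|g\|_Y$.

Let $F_Q=\sum_{P\in\calS,\,P\supset Q}a_P$. Then $F=F_Q$ on $E_Q$, and $F^2\leq2\sum_Qa_QF_Q\chi_Q$. Apply \eqref{eq:ell2scalar} with $f_Q=(a_QF_Q)^{1/2}\chi_{E_Q}$ to get
\[ \|F\|_Y\leq2\sqrt2\,N\|(GF)^{1/2}\|_Y\leq2\sqrt2\,N\|G\|_Y^{1/2}\|F\|_Y^{1/2}. \]
Hence $\|F\|_Y\leq8N^3\|g\|_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (d). Then $\calE_W$ is bounded on $X$ and $\calE_{W^{-1}}$ is bounded on $X'$. Apply Theorem~\ref{thm:bilinear} and take the supremum over $\|g\|_{X'}\leq1$. This gives (a) and the boundedness of $M_W$ on $X$. Condition (d) is unchanged if we replace $(X,W)$ by $(X',W^{-1})$, so $M_{W^{-1}}$ is bounded on $X'$. Thus (d) implies (a) and (c).

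If $M_W$ is bounded on $X$, then by \eqref{eq:pointwise} so are $\widetilde M_W$ and every $M_{\lambda_k}$. Lemma~\ref{lem:necessary} then gives $W\in\calA_0$. The same argument applies to $(X',W^{-1})$, so (c) implies (d).

Clearly (a) implies (b). If (b) holds, then \eqref{eq:ell2} holds by Lemma~\ref{lem:Riesz}. Taking a single cube, we get $W\in\calA_0$ from Lemma~\ref{lem:necessary}. By \eqref{eq:pointwise}, $\lambda_k\langle f\rangle_Q\chi_Q\leq S_Q(\lambda_kf)$, so $Y=X(\lambda_k)$ satisfies \eqref{eq:ell2scalar}. Lemma~\ref{lem:scalar} now gives (d).
\end{proof}

\section{The $\calA_\pp$ Classes and Openness}\label{sec:variable}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $W\in\calA_\pp$. By H\"older's inequality, $\|S_Qf\|_\pp\leq2[W]_{\calA_\pp}\|f\|_\pp$, so $W\in\calA_0$ by Lemma~\ref{lem:necessary}. By \eqref{eq:pointwise}, $[\lambda_k]_{\calA_\pp}\leq[W]_{\calA_\pp}$.

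Conversely, suppose that $W\in\calA_0$ and every $\lambda_k\in\calA_\pp$. Then $\lambda_k^{-1}\in\calA_\cpp$. By Theorem~\ref{thm:CFN}, condition (d) of Theorem~\ref{thm:main} holds for $X=L^\pp$, so $M_W$ is bounded on $L^\pp$. It dominates the averaging operators in Proposition~\ref{prop:CP}(1), so $W\in\calA_\pp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concave}]
Clearly (c) implies (e), and we saw in the proof of Theorem~\ref{thm:main} that (e) implies (f). Each $X(\lambda_k)$ is $s$-concave, so (f) implies (d) by Theorem~\ref{thm:Lerner}.
\end{proof}

The proof of Corollary~\ref{cor:open} raises a weight to a power $s>1$. This operation does not in general preserve matrix Muckenhoupt weights \cite{Bo}, but we only need to apply it to the eigenvalues.

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Let $w$ be any of the eigenvalues of $W$, and let $Y=L^\pp(w)$. By Corollary~\ref{cor:concave}, $W\in\calA_0$ and $M$ is bounded on $Y$ and $Y'$. Since $M$ and $M_w$ are bounded on $L^\pp$, the $2\times2$ weight $\diag(w,1)$ satisfies (e), so it is in $\calA_0$. This says exactly that $\log w\in BMO$.

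By the self-improvement of the maximal operator \cite{LO}, there is $t>1$ such that $f\mapsto M(|f|^t)^{1/t}$ is bounded on $Y$ and $Y'$. By the John--Nirenberg inequality, if $s\geq1$ is close enough to $1$, then $v=w^{s-1}$ satisfies $\sup_Q\langle v^{t'}\rangle_Q\langle v^{-t'}\rangle_Q<\infty$. For $f,g\geq0$, H\"older's inequality then gives
\[ \langle f\rangle_Q\langle g\rangle_Q\lesssim\langle(fv)^t\rangle_Q^{1/t}\langle(g/v)^t\rangle_Q^{1/t}. \]
Summing over any $\frac12$-sparse family $\calS$, we get
\[ \sum_{Q\in\calS}|Q|\langle f\rangle_Q\langle g\rangle_Q\lesssim\|fv\|_Y\|g/v\|_{Y'}\approx\|f\|_{L^\pp(w^s)}\|g\|_{L^\cpp(w^{-s})}. \]
By Lemma~\ref{lem:maxsparse} with $d=1$ and $W=1$, $M$ is bounded on $L^\pp(w^s)$ and on $L^\cpp(w^{-s})$. Since $(Mf)^s\leq M(|f|^s)$, it is bounded on $L^{s\pp}(w)$ and on $L^{s\cpp}(w^{-1})$.

There are only $d$ eigenvalues, so this holds for all of them when $1\leq s\leq r$, for some $r>1$. Thus both $(L^{s\pp},W)$ and $(L^{s\cpp},W^{-1})$ satisfy (f). By Corollary~\ref{cor:concave} both satisfy (c), so $M_W$ is bounded on $L^{s\pp}$ and on $(L^{s\cpp})'=L^\qp$.
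\end{proof}

\section{Testing on Fixed Vectors}\label{sec:tests}

In this section we prove Theorem~\ref{thm:tests}. Let $\sigma$ be normalized surface measure on the unit sphere $S^{m-1}\subset\R^m$, and let $s_1(G)\geq s_2(G)\geq\cdots$ be the singular values of a linear map $G$. The first lemma explains the integer parts in \eqref{eq:dim}.

\begin{lemma}\label{lem:singular}
Let $q,N\geq1$, and let $G:\R^m\to\R^d$ be a linear map, $m\leq d$, with $|G|_{\op}\leq N$ and $\int_{S^{m-1}}|G\ve|^{-q}\,d\sigma(\ve)\leq N$. If $j=\min(m,\lfloor q\rfloor+1)$, then $s_j(G)\geq c(m,N)>0$.
\end{lemma}

\begin{proof}
If $m=1$, then $s_1(G)\geq1/N$. Otherwise $1\leq j-1\leq q$ and $j-1<m$. Let $\ve'$ be the projection of $\ve$ onto the span of the first $j-1$ right singular vectors of $G$. Then $|G\ve|\leq N|\ve'|+s_j(G)$, so
\[ \int_{S^{m-1}}\big(N|\ve'|+s_j(G)\big)^{-(j-1)}\,d\sigma(\ve)\leq1+N. \]
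The function $|\ve'|^{-(j-1)}$ is not integrable on the sphere. By monotone convergence, the integral therefore tends to infinity as $s_j(G)\to0$.
\end{proof}

\begin{lemma}\label{lem:Cheb}
Let $\qp\in LH(\R^n)$ with $1<q_-\leq q_+<\infty$. Let $f_\ve(x)\geq0$ be jointly measurable, with $\|f_\ve\|_{\qp,Q}\leq1$ for all $\ve\in S^{m-1}$. Then there is $N=N(n,\qp)$ such that
\[ \int_{S^{m-1}}f_\ve(x)^{q(x)}\,d\sigma(\ve)\leq N \]
for all $x\in Q$ outside a set of measure at most $|Q|/5$.
\end{lemma}

\begin{proof}
Let $d\mu=\|\chi_Q\|_\qp^{-q(x)}\,dx$, so that $\int_Qf_\ve^{q(x)}\,d\mu\leq1$ for each $\ve$. Let $F\subset Q$ be the set where the conclusion fails for a given $N\geq1$. By Fubini's theorem $\mu(F)\leq1/N$, and so $\|\chi_F\|_{\qp,Q}\leq N^{-1/q_+}$. By H\"older's inequality,
\[ |F|\leq2\|\chi_F\|_\qp\|\chi_Q\|_{q'(\cdot)}\lesssim N^{-1/q_+}|Q|. \]
It remains to take $N$ large.
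\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Assume \eqref{eq:tests} and \eqref{eq:dim}. Fix a cube $Q$, and let $A=A_Q$ and $B=B_Q$ be as in Proposition~\ref{prop:CP}(2). Choose an orthogonal matrix $O$ and $D=\diag(D_1,\dots,D_d)$, with $D_1\geq\dots\geq D_d>0$, such that $|BAO\ve|=|D\ve|$ for all $\ve$. We must bound $D_1=|BA|_{\op}$ independently of $Q$. Setting $D_{d+1}=0$, it suffices to show that
\begin{equation}\label{eq:gap}
D_m\lesssim1+D_{m+1},\qquad1\leq m\leq d.
\end{equation}

Define $V=WA^{-1}O$ and $U=W^{-1}AOD^{-1}$, so that $U^TV=D^{-1}$. For all unit vectors $\ve$ we have $\||V\ve|\|_{\pp,Q}\approx1$ and $\||U\ve|\|_{\cpp,Q}\approx1$. By \eqref{eq:tests}, it follows that
\[ \||V\ve|^{-1}\|_{\cpp,Q}\lesssim1,\qquad\||U\ve|^{-1}\|_{\pp,Q}\lesssim1. \]
Fix $m$, identify $\R^m$ with the span of $\ve_1,\dots,\ve_m$, and let $P$ be the orthogonal projection onto it. Apply Lemma~\ref{lem:Cheb} to suitable constant multiples of the four families $|V|_{\op}$, $|U|_{\op}$, $|V\ve|^{-1}$ and $|U\ve|^{-1}$. We obtain a point $x\in Q$ at which \eqref{eq:dim} holds and
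\[ |V|_{\op}+|U|_{\op}+\int_{S^{m-1}}\Big(|V\ve|^{-p'(x)}+|U\ve|^{-p(x)}\Big)\,d\sigma(\ve)\lesssim1. \]
From now on $U$ and $V$ are evaluated at this point. Let
\[ k=\min(m,\lfloor p'(x)\rfloor+1),\qquad l=\min(m,\lfloor p(x)\rfloor+1). \]
By \eqref{eq:dim}, $k+l>m$. By Lemma~\ref{lem:singular}, $s_k(VP)\gtrsim1$ and $s_l(PU^T)=s_l(UP)\gtrsim1$.

The first bound gives a $k$-dimensional subspace $H_1\subset\R^m$ on which $|V\vu|\gtrsim|\vu|$. The second gives an $l$-dimensional subspace of $\R^d$ on which $|\vv|\lesssim|PU^T\vv|$. Let $H_2$ be its preimage under $V$. Then
\[ |V\vu|\lesssim|PU^TV\vu|=|PD^{-1}\vu|\leq|P\vu|/D_m,\qquad\vu\in H_2. \]
In particular, $P$ is injective on $H_2$. Since $k+l>m$, there is $\vu\in H_2$ with $P\vu\in H_1$ and $|P\vu|=1$. Moreover,
\[ |\vu-P\vu|\leq D_{m+1}|D^{-1}\vu|=D_{m+1}|U^TV\vu|\lesssim D_{m+1}|V\vu|. \]
Combining these estimates, we get
\[ 1\lesssim|VP\vu|\lesssim|V\vu|+|\vu-P\vu|\lesssim(1+D_{m+1})|V\vu|\lesssim\frac{1+D_{m+1}}{D_m}. \]
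This is \eqref{eq:gap}, and so $W\in\calA_\pp$.

\medskip

We now construct the counterexample. Let $p$ be constant, let $k=\lfloor p'\rfloor+1$ and $l=\lfloor p\rfloor+1$, and assume that $d\geq k+l$. Let $m=kl$, and identify $\R^m$ with the $k\times l$ matrices. We first find a curve $\gamma:\R\to\R^m$ such that
\begin{equation}\label{eq:curve}
|\gamma(s)-\gamma(t)|\lesssim|s-t|^{1/m}\qquad\text{and}\qquad|\gamma^{-1}(F)|\leq2|F|\quad\text{for all Borel sets }F.
\end{equation}
There is a measure preserving Peano curve $h:[0,1]\to[0,1]^m$ that is H\"older continuous of order $1/m$; see \cite{Mi}. The curves $h_i(t)=i^{1/m}(h(t/i)-h(0))$, $t\in[0,i]$, have the same H\"older constant and satisfy $|h_i^{-1}(F)|\leq|F|$. A subsequence converges locally uniformly on $[0,\infty)$. The limit satisfies the same measure bound for open $F$ by Fatou's lemma, and so for all Borel sets. Its even extension satisfies \eqref{eq:curve}.

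Define
\[ G(x)=\begin{pmatrix}I_k&\gamma(x_1)\\0&I_l\end{pmatrix}\oplus I_{d-k-l},\qquad W=(G^TG)^{1/2}. \]
For $\ve=(\vu,\vv,\ve'')\in\R^k\times\R^l\times\R^{d-k-l}$ we have
\begin{align*}
|W\ve|&=|G\ve|\approx|\vu+\gamma(x_1)\vv|+|\vv|+|\ve''|,\\
|W^{-1}\ve|&=|(G^T)^{-1}\ve|\approx|\vv-\gamma(x_1)^T\vu|+|\vu|+|\ve''|.
\end{align*}
If $\vv=0$, the first weight is constant. Otherwise it is comparable to a constant multiple of
\[ w(x_1)=\dist(\gamma(x_1),\Sigma)+c, \]
where $c>0$ and $\Sigma=\{Z:\vu+Z\vv=0\}$ is an affine subspace of $\R^m$ of codimension $k$.

Let $I$ be an interval and let $r=|I|^{1/m}$. By \eqref{eq:curve}, $\gamma(I)$ lies in a ball $B$ of radius $Cr$, so the oscillation of $w$ on $I$ is $\lesssim r$. If $\inf_Iw\geq r$, then $w$ is comparable to a constant on $I$. Otherwise $w\lesssim r$ on $I$, and since $p'<k$,
\[ \fint_Iw^{-p'}\,dt\leq\frac2{r^m}\int_B\dist(Z,\Sigma)^{-p'}\,dZ\lesssim r^{-p'}. \]
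Hence $[\,|W\ve|\,]_{\calA_p}\lesssim1$ uniformly in $\ve$. The same argument, with codimension $l>p$, gives $[\,|W^{-1}\ve|\,]_{\calA_{p'}}\lesssim1$. So $W$ satisfies \eqref{eq:tests}.

On the other hand,
\[ \Phi_W(x,y)=|G(x)G(y)^{-1}|_{\op}\geq\max\big(1,|\gamma(x_1)-\gamma(y_1)|_{\op}\big). \]
By \eqref{eq:curve}, for each $y_1$ and $R>0$, the set of $x_1$ with $|\gamma(x_1)-\gamma(y_1)|_{\op}\leq R$ has measure $\lesssim R^m$. Therefore the average of $\log\Phi_W$ over $Q\times Q$ tends to infinity with $\ell(Q)$. Thus $W\notin\calA_0$, and $W\notin\calA_p$ by Theorem~\ref{thm:eigen}.
\end{proof}

\end{document}
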